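\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\cL}{\mathcal L}

\begin{document}
\title[Traveling waves near Poiseuille and Kolmogorov flows]{The sharp regularity threshold for traveling waves near Poiseuille and Kolmogorov flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine the Sobolev spaces in which the Poiseuille flow in a periodic channel, and the Kolmogorov flow on a non-resonant torus, are limits of non-shear traveling waves of the 2D Euler equation. For $1\le p<\infty$, such waves exist arbitrarily close to these flows in (vorticity) $W^{s,p}$ if and only if $s<1+\frac2p$. In particular, the threshold in $H^s$ is $s=2$, and not the value $\frac32$ found for Couette flow. The waves are smooth and carry a small vortex dipole along the line where the shear velocity is extremal. In a channel, they exist near every smooth shear flow whose maximum or minimum is attained in the interior. At $s=1+\frac2p$, we prove non-existence for a general class of shear flows and all traveling speeds, although for $p>1$ the norm does not control the vorticity gradient pointwise.
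\end{abstract}
\maketitle

\section{Introduction}

The motion of a two-dimensional ideal fluid is governed by the Euler equation
\begin{equation}\label{euler}
\pa_t\vec v+(\vec v\cdot\nabla)\vec v=-\nabla P,\qquad \nabla\cdot\vec v=0,
\end{equation}
with velocity $\vec v=(u,v)$, pressure $P$ and vorticity $\omega=\pa_xv-\pa_yu$. Our domain is $D=\T\times I$, where $\T=\R/T\mathbb Z$. It is either a \emph{channel}, with $I=[-1,1]$ and $v=0$ on the walls $y=\pm1$, or a \emph{torus}, with $I=\R/2\pi\mathbb Z$. Points of $D$ are written $z=(x,y)$.

Every shear flow $(U(y),0)$ is a steady solution. A \emph{traveling wave} with speed $c\in\R$ is a solution of the form $(u,v,P)(x-ct,y)$ with $u,v,P\in C^1(D)$. It is \emph{non-shear} if $v\not\equiv0$. We call $U$ \emph{rigid in $W^{s,p}$} if there is $\ve_0>0$ such that every traveling wave, of any speed, with
\[
\|\omega+U'\|_{W^{s,p}(D)}<\ve_0
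\]
is a shear flow. For non-integer $s$, $W^{s,p}$ is the Sobolev--Slobodeckij space. Rigidity is necessary for nonlinear inviscid damping in $W^{s,p}$, because the vertical velocity of a non-shear traveling wave does not decay.

For Couette flow $U(y)=y$, nonlinear inviscid damping holds in Gevrey spaces \cite{BM}. Lin and Zeng \cite{LZ} proved that this flow is rigid in $H^s$ for $s>\frac32$ and is not rigid for $s<\frac32$; see also \cite{CL1}, and \cite{WZZ} for the $\beta$-plane equation. Guo, Luo and Qin \cite{GLQ} showed that the threshold in $W^{s,p}$ for Couette flow in the infinite channel is $1+\frac1p$, an exponent which reflects the one-dimensional nature of the critical layer.

The two basic non-monotone flows are the Poiseuille flow $U(y)=y^2$ in the channel and the Kolmogorov flow $U(y)=\sin y$ on the torus. Coti Zelati, Elgindi and Widmayer \cite{CEW} proved that Poiseuille flow is rigid in $H^{>5}$. For Kolmogorov flow, they constructed nearby analytic non-shear steady states when $T\in2\pi\mathbb N$, and showed that steady states close in (velocity) $H^3$ are shear flows when $T\notin2\pi\mathbb N$. Castro and Lear \cite{CL2} constructed non-shear traveling waves with Lipschitz vorticity near Poiseuille flow in $H^{<\frac32}$, and pointed out the gap $\frac32\le s\le5$. Drivas and Nualart \cite{DN} found that (velocity) $C^2$ is the threshold for steady states near Poiseuille flow in the H\"older scale. Constantin, Lin and Zhu \cite{CLZ} extended the $C^2$ rigidity to all speeds, which gives rigidity in $H^{>2}$. This leaves two questions.

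\smallskip
{\bf Q1.} {\it Is Poiseuille flow rigid in $H^s$ for $\frac32\le s\le2$? What is the threshold for Kolmogorov flow when $T\notin2\pi\mathbb N$?}

{\bf Q2.} {\it Is the one-dimensional exponent $1+\frac1p$ common to all shear flows which are rigid at high regularity? This issue is raised in \cite{GLQ}, where it is noted that the H\"older scale cannot decide it.}
\smallskip

The following theorem answers both.

\begin{theorem}\label{main}
Let $U$ be the Poiseuille flow with any $T>0$, or the Kolmogorov flow with $T\notin2\pi\mathbb N$. Let $1\le p<\infty$ and $s\ge0$. Then $U$ is rigid in $W^{s,p}$ if and only if $s\ge1+\frac2p$. In particular, $U$ is rigid in $H^s$ if and only if $s\ge2$.
\end{theorem}

Both directions hold for general profiles. For non-existence we use two hypotheses.
\begin{itemize}
\item[(H1)] If $c$ is a critical value of $U$, then each $y\in U^{-1}(c)$ is an interior point of $I$ and $U''(y)\ne0$.
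\item[(H2)] If $c\in U(I)$ is not a critical value and $k\in\frac{2\pi}T\mathbb Z\setminus\{0\}$, then the Rayleigh equation
\begin{equation}\label{ray}
(U-c)(\phi''-k^2\phi)=U''\phi,
\end{equation}
with $\phi(\pm1)=0$ in the channel, has no nonzero solution $\phi\in H^2(I)$.
\end{itemize}

\begin{theorem}\label{rigid}
Let $U\in C^\infty(I)$ satisfy {\rm(H1)--(H2)}, and let $1\le p<\infty$. Then $U$ is rigid in $W^{s,p}$ for all $s\ge1+\frac2p$.
\end{theorem}

Existence requires no spectral condition.

\begin{theorem}\label{exist}
Let $T>0$, and let $U\in C^\infty(I)$ attain its maximum or its minimum over $I$ at an interior point $y_0$. On the torus, assume also that $U(y_0+y)=U(y_0-y)$.

$(1)$ Suppose that this value is attained only at $y_0$ and that $U''(y_0)\neq0$. Then for every small $\lambda>0$ there is a $C^\infty$ non-shear traveling wave with speed $c_\lambda=U(y_0)-\frac12U''(y_0)\lambda^2$, whose vorticity satisfies
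\begin{equation}\label{pointwise}
|\nabla^k(\omega_\lambda+U')(z)|\le C_k\lambda^{1-k}\Big(1+\frac{\operatorname{dist}(z,(0,y_0))}{\lambda}\Big)^{-3},\qquad k\ge0.
\end{equation}
Consequently, $\|\omega_\lambda+U'\|_{W^{s,p}(D)}\le C_{s,p}\lambda^{1+\frac2p-s}$ for $s\ge0$ and $1\le p<\infty$.

$(2)$ Without the extra assumptions in $(1)$, $U$ is still not rigid in $W^{s,p}$ for any $1\le p<\infty$ and $0\le s<1+\frac2p$.
\end{theorem}

\begin{remark}
$(1)$ For Poiseuille flow, rigidity in the spaces $W^{s,p}\subset C^1$ follows from \cite{CLZ}. The new parts of Theorem \ref{main} for this flow are the existence in the range $1+\frac1p\le s<1+\frac2p$ and the rigidity at $s=1+\frac2p$ with $p>1$.

$(2)$ For Poiseuille flow, $c_\lambda=-\lambda^2\to0$. In the moving frame, the waves are therefore steady states converging to $(y^2,0)$. For Kolmogorov flow, the speeds tend to $\pm1$.

$(3)$ We do not determine the threshold for non-monotone flows whose maximum and minimum are attained only on the walls.
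\end{remark}

The difficulty in Theorem \ref{rigid} is that a perturbation which is small in $W^{1+\frac2p,p}$ can cancel the background vorticity gradient, by changing it a little at each of many scales. We show that the Euler equation forbids this where $U''\ne0$. At a suitable small scale, the stream function is close to a polynomial $f$ of the vorticity, so its Laplacian is close to $|\nabla\omega|^2f''$. Both $f$ and this Laplacian are carried along streamlines. Hence $|\nabla\omega|$ has nearly the same value as on a typical vertical line, where the perturbation is small in $C^1$. This allows us to define the angle of the flow across a degenerate critical layer, and to conclude by the equation for the angle used in \cite{HN,GXX}. For non-degenerate critical layers, we use the compactness argument of \cite{LZ} and the treatment of the walls in \cite{WZZ}.

The constructions in \cite{CL2,DN} change $\nabla\omega$ by order one in a whole horizontal band. If the band has width $\lambda$, such a change has size $\lambda^{1+\frac1p-s}$ in $W^{s,p}$. For Theorem \ref{exist}, we concentrate the change in a disc of radius $\lambda$. We take the speed at distance of order $\lambda^2$ outside the range of $U$, so that the background has no critical layer. Since $U'(y_0)=0$, the relative velocity is of order $\lambda^2$ throughout the disc. It can then be balanced by a vortex dipole with vorticity of order $\lambda$. Desingularizing point vortices is classical \cite{No,Tu,SV}, and our treatment of the cores is a perturbation of radial profiles in the spirit of \cite{LWZ}. Here the dipole also displaces the background vorticity in the whole domain, and we need decay estimates for this displacement which are uniform in $\lambda$.

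In Section 2, we prove the lower bound for the vorticity gradient. In Section 3, we prove Theorem \ref{rigid} and check its hypotheses for the two flows. In Section 4, we construct the traveling waves.

\section{The vorticity gradient at the critical regularity}

In this section, we show that the local averages of $\nabla\omega$ stay away from zero where $U''\ne0$. Let $U$ be non-constant, fix $2<p<\infty$, and consider a traveling wave for which
\[
\ve:=\|\omega+U'\|_{W^{1+\frac2p,p}(D)}
\]
is small. In Sections 2--3, constants do not depend on the wave. Put $w=u-c$ and $\Omega=-\omega$. Then $\|\Omega-U'\|_{L^\infty}\le C\ve$ and
\begin{equation}\label{transport}
w\pa_x\Omega+v\pa_y\Omega=0\quad\text{a.e.}
\end{equation}
Thus the continuous function $\Omega$ is constant along the trajectories of the $C^1$ field $(w,v)$, which we call streamlines.

The integral $\int_\T v\,dx$ is independent of $y$, and it is zero. This is clear in the channel. On the torus, take a smooth $H$ equal to $1$ near $\max U'$ and to $0$ near $\min U'$, and note that $\int_\T vH(\Omega)dx$ is independent of $y$ by \eqref{transport}. After subtracting the same constant from $u$ and $c$, we may also assume that $\int_D(u-U)=0$. Then $(u-U,v)=(\pa_y\varphi,-\pa_x\varphi)$, where $\varphi$ vanishes on the walls or has mean zero on the torus. By elliptic regularity,
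\begin{equation}\label{ell}
\|\varphi\|_{C^2(D)}+\|\varphi\|_{W^{3+\frac2p,p}(D)}\le C\ve .
\end{equation}
On a horizontal strip we set $\psi=\int_0^y(U-c)+\varphi$, so that $(w,v)=(\pa_y\psi,-\pa_x\psi)$ and $\Delta\psi=\Omega$.

Let $f_E$ be the mean of $f$ on $E$, and let
\[
[f]_E^p=\int_E\int_E\frac{|f(z)-f(z')|^p}{|z-z'|^4}\,dz\,dz'
\]
define the $W^{\frac2p,p}$ seminorm. It is invariant under rotations and dilations. The next lemma is standard. It combines the fractional Poincar\'e inequality, the slicing inequality (see e.g.\ \cite[Section 2]{GLQ}) and the one-dimensional embedding $W^{\frac2p,p}\subset C^{\frac1p}$.

\begin{lemma}\label{standard}
$(1)$ For a disc $B$, $|B|^{-1}\int_B|f-f_B|^p\le C[f]_B^p$.

$(2)$ For a square $E$ with coordinates $(X_1,X_2)$ along its sides, there is a set of $X_1$ of positive measure for which $f(X_1,\cdot)$ is continuous and $\sup|f(X_1,\cdot)-f_E|\le C[f]_E$.

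$(3)$ $\int_\T\|f(x,\cdot)\|_{C^{1/p}(I)}^pdx\le C\|f\|^p_{W^{2/p,p}(D)}$.
\end{lemma}

For a disc $B=B(z,r)\subset D$, define
\[
A(z,r)=(\nabla\Omega)_{B(z,r)}.
\]
Since $U''$ is Lipschitz, \eqref{ell} gives $[\nabla^3\psi]_B\le C(\ve+r)$. Hence
\begin{equation}\label{osc}
\Big(|B|^{-1}\int_B|\nabla\Omega-A(z,r)|^p\Big)^{\frac1p}\le C(\ve+r).
\end{equation}
Let $q_B$ be the polynomial of degree at most three which agrees with $\psi$ to second order at $z$ and has $\nabla^3q_B=(\nabla^3\psi)_B$. Then $\nabla\Delta q_B=A(z,r)$. By Lemma \ref{standard} (1) and Morrey's inequality,
\begin{gather}
\|\nabla^j(\psi-q_B)\|_{L^\infty(B)}\le C(\ve+r)r^{3-j},\qquad j=0,1,2,\label{poly}\\
|\Omega(z')-\Omega(z)-A(z,r)\cdot(z'-z)|\le C(\ve+r)r,\qquad z'\in\overline B.\label{affine}
\end{gather}

\begin{proposition}\label{gradient}
Let $y_*$ be an interior point of $I$ with $b=U''(y_*)\ne0$. For every sufficiently small $d>0$ there is $\ve_d>0$ such that every traveling wave with $\ve<\ve_d$ satisfies
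\[
|A(z,r)|\ge\frac{|b|}2\qquad\text{for }|y-y_*|\le d,\quad 0<r\le d.
\]
\end{proposition}

\begin{proof}
Changing the signs of $U,\vec v,c$, we may assume that $b>0$. Take $d<T/4$ so small that $\Sigma=\{|y-y_*|\le3d\}$ is a strip in the interior of $D$ on which $|U''-b|\le b/10$. We shall also take $d$ small compared with $b$, in terms of constants which do not depend on $d$.

Suppose that the conclusion fails for a sequence of waves with $\ve_n\to0$, at points $z_n=(x_n,y_n)$. For each fixed $r_0>0$,
\begin{equation}\label{macro}
A_n(z_n,r)=\big(0,(U'')_{B(z_n,r)}\big)+o(1)\quad\text{uniformly for }r_0\le r\le d.
\end{equation}
So for large $n$ there is a largest $r_n\in(0,d)$ with $|A_n(z_n,r_n)|=b/2$, and
\begin{equation}\label{lower}
|A_n(z_n,r)|\ge b/2\qquad\text{for }r_n\le r\le d.
\end{equation}

{\bf Step 1.} {\it Choice of the scale.} Let $L_n$ be the smallest $L\in[r_n,d]$ such that
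\begin{equation}\label{scale}
\max_{\overline B(z_n,L)}|\nabla\psi_n-\nabla\psi_n(z_n)|\ge\frac1{21}|\nabla\psi_n(z_n)|,
\end{equation}
and let $L_n=d$ if there is no such $L$. We claim that
\begin{equation}\label{upper}
|A_n(z_n,L_n)|\le2b/3.
\end{equation}
This is clear if $L_n=r_n$. If $L_n>r_n$, then $\nabla\psi_n(z_n)\ne0$ and
\[
|\nabla\psi_n-\nabla\psi_n(z_n)|\le\frac1{21}|\nabla\psi_n(z_n)|\quad\text{on }B(z_n,L_n).
\]
Take Cartesian coordinates $(X_1,X_2)$ centered at $z_n$, with the $X_2$-axis along the unit vector $e=\nabla\psi_n(z_n)/|\nabla\psi_n(z_n)|$. In the square $(-L_n/2,L_n/2)^2$, the streamlines are graphs over $X_1$ with slope at most $1/20$. Those which meet $B(z_n,L_n/4)$ therefore cross the whole square.

By Lemma \ref{standard} (2), there are a number $a$ and a segment $\{X_1=\text{const}\}$ across the square on which $\Omega_n$ is $C^1$ and $|\pa_e\Omega_n-a|\le C(\ve_n+d)$. On this segment $\Omega_n$ is a $C^1$ function of $\psi_n$, and the same relation holds on $B(z_n,L_n/4)$. If $z$ lies in this disc and $z'$ is the point of the segment on the streamline through $z$, then
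\[
\nabla\Omega_n(z)=\pa_e\Omega_n(z')\frac{\nabla\psi_n(z)}{\pa_e\psi_n(z')},\qquad\Big|\frac{\nabla\psi_n(z)}{\pa_e\psi_n(z')}-e\Big|\le\frac1{10}.
\]
Averaging, and using \eqref{osc} when $L_n/4\le r\le L_n$, we get
\[
|A_n(z_n,r)-ae|\le\frac{|a|}{10}+C(\ve_n+d),\qquad0<r\le L_n.
\]
The cases $r=r_n$ and $r=L_n$ give $|A_n(z_n,L_n)|\le\frac{11}9\cdot\frac b2+C(\ve_n+d)$. This proves \eqref{upper} for small $d$ and large $n$. By \eqref{macro} and \eqref{upper}, $L_n\to0$. In particular, \eqref{scale} holds with $L=L_n$ for large $n$.

{\bf Step 2.} {\it Connection with a good vertical line.} Let $g_n(x)=\|\nabla^3\varphi_n(x,\cdot)\|_{L^\infty(I)}$, and let $\mathcal Mg_n$ be its Hardy--Littlewood maximal function. By Lemma \ref{standard} (3) and the maximal theorem, there is $x_n^*$ such that $\nabla^2\varphi_n(x_n^*,\cdot)$ is $C^1$, with derivative $\pa_y\nabla^2\varphi_n(x_n^*,\cdot)$, and $g_n(x_n^*)+\mathcal Mg_n(x_n^*)\le C\ve_n$. On the segment $\ell_n=\Sigma\cap\{x=x_n^*\}$ we then have
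\begin{equation}\label{line}
\pa_y\Omega_n\ge4b/5,\qquad\pa_y^2w_n\ge4b/5.
\end{equation}
As $\Omega_n\to U'$ uniformly, there is a unique $z_n^*=(x_n^*,y_n^*)\in\ell_n$ with $\Omega_n(z_n^*)=\Omega_n(z_n)$, and $y_n^*-y_n\to0$. The bound on $\mathcal Mg_n(x_n^*)$ gives
\begin{equation}\label{goodA}
A_n(z_n^*,L_n)=(0,U''(y_n^*))+o(1).
\end{equation}

We claim that for large $n$ and a dense set of $t\in(-b/4,b/4)$, there is a streamline on which $\Omega_n=\Omega_n(z_n)+L_nt$ and which meets both $\overline B(z_n,L_n)$ and $\overline B(z_n^*,L_n)$.

By \eqref{line}, $\Omega_n$ takes this value at exactly one point $z^t$ of $\ell_n$, and $z^t\in B(z_n^*,L_n)$. Also, $w_n=\pa_y\psi_n$ has at most two zeros on $\ell_n$. Since $\psi_n\in C^2$, Sard's theorem shows that for a dense set of $t$, $w_n(z^t)\ne0$ and $\psi_n(z^t)$ is a regular value of $\psi_n$ on $\Sigma$. Fix such a $t$, and let $\gamma$ be the component through $z^t$ of the corresponding level set of $\psi_n$. As $\Omega_n$ is constant on $\gamma$ and uniformly close to $U'$, $\gamma$ stays in $\{|y-y_*|<2d\}$. It is thus a simple closed curve. It meets $\ell_n$ exactly once and transversally, so it is not contractible, and it separates the two boundary circles of $\Sigma$.

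Consider now the two continuous arcs
\[
z^\pm(r)=z_n\pm r\frac{A_n(z_n,r)}{|A_n(z_n,r)|},\qquad L_n\le r\le d.
\]
By \eqref{affine} and \eqref{lower}, $\pm(\Omega_n(z^\pm(r))-\Omega_n(z_n))\ge br/4$. By \eqref{macro}, $z^\pm(d)=z_n\pm(0,d)+o(1)$. Continue $z^+$ vertically upward and $z^-$ vertically downward to $\pa\Sigma$. On these segments, $\pm(\Omega_n-\Omega_n(z_n))\ge\frac9{10}bd-o(1)$. Hence $|\Omega_n-\Omega_n(z_n)|\ge bL_n/4$ on both extended arcs, and $\gamma$ meets neither. Together with a diameter of $\overline B(z_n,L_n)$, they join the two boundary circles of $\Sigma$. So $\gamma$ meets this diameter, and the claim follows.

{\bf Step 3.} {\it Rescaling at $z_n$ and $z_n^*$.} Let $M_n=\max_{\overline B(z_n,L_n)}|\psi_n-\psi_n(z_n)|$. By \eqref{poly}, \eqref{lower} and the equivalence of norms on cubic polynomials, $M_n\ge C^{-1}bL_n^3$. For $Z$ in the closed unit disc $\overline B_1$, define
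\[
\hat\psi_n(Z)=\frac{\psi_n(z_n+L_nZ)-\psi_n(z_n)}{M_n},\qquad\hat\Omega_n(Z)=\frac{\Omega_n(z_n+L_nZ)-\Omega_n(z_n)}{L_n}.
\]
Up to a subsequence, $A_n(z_n,L_n)\to A$ with $b/2\le|A|\le2b/3$. By \eqref{osc} and \eqref{affine}, $\hat\Omega_n\to A\cdot Z$ uniformly and in $W^{1,p}(B_1)$. By \eqref{poly}, a subsequence of $\hat\psi_n$ converges in $C^2(\overline B_1)$ to a polynomial $q$ with $q(0)=0$ and $\max_{\overline B_1}|q|=1$. Passing to the limit in \eqref{transport}, we see that $\nabla q$ is parallel to $A$. So $q(Z)=f(A\cdot Z)$ for a polynomial $f$. Moreover $f''\not\equiv0$, since otherwise $\nabla q$ is constant and \eqref{scale} forces $q\equiv0$.

In the same way we define $M_n^*$ and rescale at $z_n^*$. By \eqref{goodA}, the limits are $A_*\cdot Z$ and $f_*(A_*\cdot Z)$, where $|A_*|\ge9b/10$ and $f_*$ is a non-constant polynomial. We may assume that $(M_n,M_n^*)/(M_n+M_n^*)\to(m,m_*)$.

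Given $|t|<b/4$, apply Step 2 with a sequence $t_n\to t$. This gives one point in each of the two discs such that $\psi_n$ takes the same value at both points, and so does $\Delta\psi_n$. The rescaled vorticity equals $t_n$ at both. We pass to the limit, and in the first relation we subtract the equalities for two values of $t$. The result is
\[
mf(t)-m_*f_*(t)=\text{const},\qquad m|A|^2f''(t)=m_*|A_*|^2f_*''(t),\qquad|t|<b/4.
\]
Since $m+m_*=1$ and $f_*$ is not constant, the first identity gives $m>0$. It also gives $mf''=m_*f_*''$. Thus $(|A|^2-|A_*|^2)f''\equiv0$, which is impossible because $|A|<|A_*|$.
\end{proof}

\section{Non-existence of non-shear traveling waves for $s\ge1+\frac2p$}

In this section, we prove Theorem \ref{rigid} and deduce Theorem \ref{main} from Theorems \ref{rigid} and \ref{exist}.

\begin{proof}[Proof of Theorem \ref{rigid}]
For $s\ge1+\frac2p$ and $p_1=\max\{p,3\}$ we have $W^{s,p}\subset W^{1+\frac2{p_1},p_1}$. So we may assume that $p>2$ and $s=1+\frac2p$. By (H1), $U$ is not constant. Suppose that there are non-shear traveling waves with $\ve_n\to0$, normalized as in Section 2. Up to a subsequence, $c_n\to c_0\in[-\infty,\infty]$.

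\smallskip
{\bf Case 1.} {\it $c_0$ is a critical value of $U$, or $c_0\notin U(I)$.}

By (H1), $U^{-1}(c_0)$ is a finite, possibly empty, set of interior points $y_j$ with $U''(y_j)\ne0$. Choose $d$ so small that the strips $S_j=\{|y-y_j|\le d\}$ are disjoint and Proposition \ref{gradient} applies in each. Let $S_0$ be the closure of the rest of $D$. We fix a large $n$ and drop it from the notation. Then $w\ne0$ on $S_0$.

By \eqref{euler},
\[
J:=w\nabla v-v\nabla w=(-\pa_yP,\pa_xP).
\]
Thus $J$ is divergence free and has zero flux through every horizontal circle. On $G=\{(w,v)\ne0\}$, each local continuous choice $\theta$ of the angle of $(w,v)$ modulo $\pi$ is $C^1$ and satisfies $J=(w^2+v^2)\nabla\theta$. On $S_0$ we take $\theta_0=\arctan(v/w)$, which vanishes on the walls. If $\nu$ is the outer normal of $S_j$, then
\begin{equation}\label{outside}
\int_{S_0}\frac{|J|^2}{w^2+v^2}=\int_{S_0}J\cdot\nabla\theta_0=-\sum_{j\ge1}\int_{\pa S_j}\theta_0J\cdot\nu .
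\end{equation}

Next, we define the angle on all of $G\cap S_j$ for $j\ge1$. By Proposition \ref{gradient}, the continuous map $A$ has no zero on $S_j\times(0,d]$. For $r=d$, its second component has the sign of $U''(y_j)$. Hence $A=|A|(-\sin\vartheta,\cos\vartheta)$ for a continuous real function $\vartheta$ on $S_j\times(0,d]$. By \eqref{transport},
\[
|(w,v)(z)\cdot A(z,r)|\le Cr\,(|\nabla\Omega|)_{B(z,r)}\le Cr^{1-\frac2p}.
\]
Since $|A|$ is bounded below, $v\cos\vartheta-w\sin\vartheta\to0$ uniformly as $r\to0$. Let $\tilde\theta$ be a local choice of the angle near a point of $G\cap S_j$. Then $\sin(\tilde\theta-\vartheta)\to0$ uniformly near this point. By connectedness, $\vartheta-\tilde\theta$ converges there to a fixed multiple of $\pi$. So $\theta=\lim_{r\to0}\vartheta(\cdot,r)$ is a continuous choice of the angle modulo $\pi$ on $G\cap S_j$. On each circle of $\pa S_j$, the difference $\theta-\theta_0$ is constant.

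Let $\tau\in C^1(\R)$ be bounded, with $0<\tau'\le1$ and $\tau(t)=t$ for $|t|\le\max_{\pa S_j}|\theta|$. Let $\chi$ be smooth and nondecreasing, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For small $\delta>0$, the zero flux property gives
\[
\int_{S_j}J\cdot\nabla\big(\tau(\theta)\chi(|\nabla\psi|/\delta)\big)=\int_{\pa S_j}\theta J\cdot\nu=\int_{\pa S_j}\theta_0J\cdot\nu .
\]
Since $|J|\le C|\nabla\psi||\nabla^2\psi|$, the term containing $\chi'$ is at most a constant times $\int_{\{\delta<|\nabla\psi|<2\delta\}}|\nabla^2\psi|^2$, which tends to zero with $\delta$. Therefore
\[
\int_{G\cap S_j}\tau'(\theta)\frac{|J|^2}{w^2+v^2}=\int_{\pa S_j}\theta_0J\cdot\nu .
\]
Adding these identities to \eqref{outside}, we get $J=0$ on $G$, and hence on $D$.

Thus $\nabla P=0$, and $(w,v)$ is constant along each streamline. In the channel, a streamline with $v\ne0$ would reach a wall, contradicting the boundary condition. On the torus it would pass through every height, which is impossible since $\Omega$ is constant on it and close to the non-constant function $U'$. So $v\equiv0$, a contradiction.

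\smallskip
{\bf Case 2.} {\it $c_0\in U(I)$ is not a critical value.}

Since $\pa_x\Omega_n=-\Delta v_n$, equation \eqref{transport} reads
\begin{equation}\label{veq}
w_n\Delta v_n=v_n\pa_y\Omega_n .
\end{equation}
By Lemma \ref{standard} (3), for a.e.\ $x$ the functions $\Delta v_n(x,\cdot)$ and $\pa_y\Omega_n(x,\cdot)$ belong to $C^\alpha(I)$ with $\alpha=\frac1p$, and \eqref{veq} holds for all $y$.

The set $U^{-1}(c_0)=\{y_j\}$ is finite. There are disjoint intervals $I_j$, which are neighborhoods of the $y_j$ in $I$, and $\kappa>0$ such that for large $n$, $|\pa_yw_n|\ge\kappa$ on $\T\times I_j$ and $|w_n|\ge\kappa$ elsewhere. Let $y_{j,n}(x)$ be the zero of $w_n(x,\cdot)$ in $I_j$ if there is one. If there is none, then $y_j=\pm1$ and $|w_n(x,\cdot)|$ increases away from the wall; in this case let $y_{j,n}(x)=y_j$. In both cases $v_n\pa_y\Omega_n$ vanishes at $(x,y_{j,n}(x))$, and $|w_n|\ge\kappa|y-y_{j,n}(x)|$ on $I_j$. Hence
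\[
|\Delta v_n(x,y)|\le C\|\pa_y\Omega_n(x,\cdot)\|_{C^\alpha(I)}\|v_n\|_{C^\alpha(D)}|y-y_{j,n}(x)|^{\alpha-1},\qquad y\in I_j.
\]
Outside the intervals $I_j$, the same bound holds without the last factor. Fix $q$ with $1-\alpha<\frac1q<1-\frac\alpha2$, so that $1<q<2<p$. By Lemma \ref{standard} (3) and elliptic regularity,
\[
\|v_n\|_{W^{2,q}(D)}\le C\|\Delta v_n\|_{L^q(D)}\le C\|v_n\|_{C^\alpha(D)}.
\]
As $2-\frac2q>\alpha$, the embedding $W^{2,q}\subset C^\alpha$ is compact. So a subsequence of $v_n/\|v_n\|_{C^\alpha}$ converges in $C^\alpha$, and weakly in $W^{2,q}$, to some $v_0\not\equiv0$. The limit vanishes on the walls, has zero mean in $x$, and solves $(U-c_0)\Delta v_0=U''v_0$.

Thus some Fourier coefficient $0\ne\phi\in W^{2,q}(I)\subset C^1(I)$ of $v_0$ solves \eqref{ray} with $c=c_0$ and $k\ne0$. The quotient $U''\phi/(U-c_0)$ is integrable, so its $C^1$ numerator vanishes at the simple zeros of $U-c_0$. The quotient is therefore bounded, and $\phi\in H^2(I)$. This contradicts (H2).
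\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Both flows satisfy (H1) and the assumptions of Theorem \ref{exist} (1). It remains to check (H2).

Let $\phi\in H^2(I)$ solve \eqref{ray}, and suppose first that $U''\ne0$ on $U^{-1}(c)$. Then $\phi$ vanishes on $U^{-1}(c)$, so $f=\phi/(U-c)$ is bounded. On each component of $\{U\ne c\}$,
\[
\big((U-c)^2f'\big)'=k^2(U-c)^2f .
\]
At an endpoint of the component, either $f=0$ or $(U-c)^2f'=(U-c)\phi'-U'\phi\to0$. Multiplying by $\bar f$ and integrating, we get $f\equiv0$.

The only remaining case is $U=\sin y$ and $c=0$. Then $\phi''=(k^2-1)\phi$. A nonzero $2\pi$-periodic solution with $k\ne0$ exists only if $|k|=1$, which is excluded by $T\notin2\pi\mathbb N$.
\end{proof}

\section{Existence of non-shear traveling waves for $s<1+\frac2p$}

In this section, we prove Theorem \ref{exist}. Part (2) follows from part (1). Indeed, adding to $U$ a small multiple, of the appropriate sign, of $(y-y_0)^2$ in the channel or of $1-\cos(y-y_0)$ on the torus makes the extremum unique and non-degenerate.

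For part (1), we translate $y$, add a constant to the velocity and multiply it by a nonzero constant. So we may assume that
\[
y_0=0,\qquad U(y)=y^2+O(|y|^3),\qquad U(y)\ge C^{-1}y^2\ \text{ on }I,
\]
where $I$ is now a compact interval with $0$ in its interior. We extend $U$ smoothly to a neighborhood of $I$. For the torus, we first work in the channel with $I=[-\pi,\pi]$ and use the periodic extension of $U$. All constants in this section are independent of the small parameter $\lambda$.

Let $D_\lambda=\lambda^{-1}(\T\times I)$, with $x$ represented in $[-\frac T{2\lambda},\frac T{2\lambda}]$. Write $\langle z\rangle=(1+|z|^2)^{\frac12}$, $B_\rho=B(0,\rho)$ and $e_2=(0,1)$. Define
\[
V(y)=1+\lambda^{-2}U(\lambda y),\qquad\Psi(y)=\int_0^yV,\qquad F=V'\circ\Psi^{-1}.
\]
Within distance $1$ of $\lambda^{-1}I$,
\begin{equation}\label{V}
C^{-1}(1+y^2)\le V\le C(1+y^2),\qquad|V'|\le C|y|,\qquad|V^{(k)}|\le C_k\quad(k\ge2).
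\end{equation}
We look for a solution of
\begin{equation}\label{semilinear}
\Delta\psi=F(\psi)+\zeta\ \text{ in }D_\lambda,\qquad\psi=\Psi\ \text{ on }\pa D_\lambda,
\end{equation}
where $\zeta$ is supported in two small discs and is a function of $\psi$ in each. The stream function of the wave in the moving frame will be $\lambda^3\psi(z/\lambda)$. Note that $\pa_y(\lambda^3\Psi(y/\lambda))=U(y)+\lambda^2$, which corresponds to the speed $c=-\lambda^2$.

\medskip
\noindent{\bf The response of the shear flow}
\smallskip

Set $Q(y,t)=F(\Psi(y)+V(y)t)-V'(y)$. Then
\[
Q(y,t)=\int_0^{\eta}V''(y+\tau)d\tau,\qquad\text{where }\eta=\eta(y,t)\text{ solves }\int_0^\eta\frac{V(y+\tau)}{V(y)}d\tau=t.
\]
By \eqref{V}, for $|\tau|\le1$ the ratio $V(y+\tau)/V(y)$ is bounded above and below and has bounded derivatives of all orders. So there is $t_0>0$ such that $Q$ is defined for $|t|\le t_0$ and has uniformly bounded derivatives of all orders. Also $Q(y,0)=0$ and $\pa_tQ(y,0)=V''(y)$. Thus $R(y,t)=Q(y,t)-V''(y)t$ satisfies
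\begin{equation}\label{R}
R(y,0)=0,\qquad|R(y,t)-R(y,t')|\le C(|t|+|t'|)|t-t'|.
\end{equation}
With $\psi=\Psi+V\xi$, problem \eqref{semilinear} becomes
\begin{equation}\label{xi}
V\cL\xi=R(y,\xi)+\zeta,\qquad\xi|_{\pa D_\lambda}=0,\qquad\text{where }\cL=\Delta+2\frac{V'}V\pa_y .
\end{equation}
Let $\|f\|_{(k)}=\sup_{D_\lambda}\langle z\rangle^k|f|$.

\begin{lemma}\label{linear}
Let $f\in C(D_\lambda)$. The solution of $\cL\xi=f$, $\xi|_{\pa D_\lambda}=0$, satisfies
\[
\|\xi\|_{(3)}+\|\xi\|_{C^{1,\frac12}(\overline B_1)}\le C\|f\|_{(5)} .
\]
\end{lemma}

\begin{proof}
The operator $\cL=V^{-2}\nabla\cdot(V^2\nabla)$ obeys the maximum principle, and we construct a barrier. Let
\[
S=12+x^2+y^2+4\log(1+y^2),
\]
which is comparable to $\langle z\rangle^2$. We have $\pa_yS=2y(1+\frac4{1+y^2})$. A direct computation gives
\[
|\nabla S|^2\le4(x^2+y^2+12)\le4S,\qquad\Delta S+\frac{4y}{1+y^2}\pa_yS=12+\frac{16y^2}{(1+y^2)^2}.
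\]
Since $V=1+y^2+O(\lambda|y|^3)$ and $V'=2y+O(\lambda y^2)$, we have $|\frac{V'}V-\frac{2y}{1+y^2}|\le C\lambda$. Fix $\rho_0>0$ so small that $B_{2\rho_0/\lambda}$ is a disc inside $D_\lambda$ on which $\cL S\ge11$. On this disc,
\[
\cL S^{-\frac32}=-\tfrac32S^{-\frac52}\cL S+\tfrac{15}4S^{-\frac72}|\nabla S|^2\le-\tfrac32S^{-\frac52}.
\]
Let $\chi\in C_c^\infty(B_2)$ be radial, with $0\le\chi\le1$ and $\chi=1$ on $B_1$. Put $W_1=\chi(\lambda z/\rho_0)S^{-\frac32}$. For $|z|\ge\rho_0/\lambda$ we have $|\Delta W_1|\le C\lambda^5$ and $|\pa_yW_1|\le C\lambda^5|y|$. So $|\cL W_1|\le C\lambda^5$ there, by \eqref{V}.

Next, let
\[
W_2(y)=K_1\lambda^{-2}-\int_0^yV(t)^{-2}\int_0^tV(\tau)^2d\tau\,dt .
\]
Then $\cL W_2=-1$. By \eqref{V}, $|W_2'|\le C|y|$, so $0\le W_2\le C\lambda^{-2}$ for a large fixed $K_1$. Note that $\lambda\le C\langle z\rangle^{-1}$ on $D_\lambda$. For a large fixed $K_2$, the function $W=W_1+K_2\lambda^5W_2$ therefore satisfies
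\[
0\le W\le C\langle z\rangle^{-3},\qquad\cL W\le-C^{-1}\langle z\rangle^{-5}\quad\text{on }D_\lambda .
\]
The maximum principle gives $|\xi|\le C\|f\|_{(5)}W$. The $C^{1,\frac12}$ bound follows from the interior $W^{2,4}$ estimate.
\end{proof}

Let $N(z)=\frac1{2\pi}\log|z|$.

\begin{lemma}\label{outer}
There is $m_0>0$ with the following property. Let $\zeta$ be continuous and supported in $\overline B_{1/2}$, with
\[
m:=\|\zeta\|_{L^1}+\|N*\zeta\|_{L^\infty(B_2)}\le m_0 .
\]
Then \eqref{semilinear} has a solution $\psi=\Psi+V\xi\in W^{2,4}(D_\lambda)$ with
\begin{equation}\label{outerest}
\|\xi\|_{(3)}+\|\psi-\Psi-N*\zeta\|_{C^{1,\frac12}(\overline B_1)}\le Cm .
\end{equation}
The map $\zeta\mapsto\psi$ is continuous from $C^0$ to $C^1(\overline B_1)$. If $\zeta$ is even in $x$, so is $\psi$. If $I$ is symmetric, $U$ is even and $\zeta$ is odd in $y$, then $\psi$ and $\xi$ are odd in $y$.
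\end{lemma}

\begin{proof}
Let $\xi_0=V^{-1}\chi\,(N*\zeta)$, with $\chi$ as above. Since $V\cL\xi_0=\Delta(V\xi_0)-V''\xi_0$, we have $V\cL\xi_0=\zeta+f_0$, where
\[
f_0=2\nabla\chi\cdot\nabla(N*\zeta)+(\Delta\chi)(N*\zeta)-V''\xi_0 .
\]
Both $\xi_0$ and $f_0$ are supported in $B_2$ and bounded by $Cm$. For $\xi=\xi_0+\xi_1$, equation \eqref{xi} reads
\[
\xi_1=\cL^{-1}\big(V^{-1}(R(y,\xi_0+\xi_1)-f_0)\big).
\]
Note that $\|f_1f_2\|_{(5)}\le\|f_1\|_{(3)}\|f_2\|_{(3)}$. By Lemma \ref{linear} and \eqref{R}, the right-hand side is a contraction of a fixed small ball in the norm $\|\cdot\|_{(3)}$, if $m_0$ is small. Its fixed point satisfies $\|\xi_1\|_{(3)}\le Cm$ and depends continuously on $\zeta$. As $\psi-\Psi-N*\zeta=V\xi_1$ on $B_1$, Lemma \ref{linear} gives \eqref{outerest} and the continuity. The symmetries follow from the uniqueness of the fixed point.
\end{proof}

\medskip
\noindent{\bf The vortex cores}
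\smallskip

Fix a smooth radial function $\sigma_0\ge0$, supported in $\overline B_1$, equal to a positive constant near $0$, and with $\int\sigma_0=2\pi$. Then $\Theta=N*\sigma_0$ is a function of $\rho=|z|$, with $\Theta'>0$ for $\rho>0$ and $\Theta=\log\rho$ for $\rho\ge1$. Define $g$ by $g(\Theta)=\sigma_0$, and extend it by a constant to the left of $\Theta(0)$. Then $g\in C^\infty(\R)$ is nonnegative, vanishes on $[0,\infty)$, and has bounded derivatives of all orders. Let $\mathcal X$ be the space of functions in $C^1(\overline B_2)$ which are even in $x$. In convolutions, functions on $\overline B_2$ are extended by zero.

\begin{lemma}\label{core}
On a small ball around $0$ in $\mathcal X$, there is a continuous map $h\mapsto\sigma[h]\in C(\overline B_2)$ which commutes with the reflection $y\mapsto-y$ and has the following properties.

$(1)$ $\sigma=\sigma[h]$ is nonnegative, even in $x$, supported in $\overline B_{3/2}$, and $\|\sigma-\sigma_0\|_{L^\infty}\le C\|h\|_{C^1}$.

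$(2)$ If $\int\sigma\,\pa_yh=0$, then $\sigma=g(N*\sigma+h+\kappa)$ on $B_2$ for a constant $\kappa$.
\end{lemma}

\begin{proof}
Let $\Pi f=f-f(0)-y\,\pa_yf(0)$ for $f\in\mathcal X$, and consider the equation
\begin{equation}\label{coreeq}
\Phi=\Theta(0)+\Pi\big(N*g(\Phi)+h\big),\qquad\Phi\in\mathcal X.
\end{equation}
For $h=0$ it is solved by $\Theta$. The linearization there is $W\mapsto W-\Pi\big(N*(g'(\Theta)W)\big)$, a compact perturbation of the identity on $\mathcal X$. We show that it is injective.

Let $W=\Pi\big(N*(g'(\Theta)W)\big)$, and extend $W$ to $\R^2$ by this formula. Then $\Delta W=g'(\Theta)W$, $W(0)=0$ and $\nabla W(0)=0$. The angular Fourier coefficients of $W$ solve
\[
W_j''+\frac1\rho W_j'-\frac{j^2}{\rho^2}W_j=g'(\Theta)W_j .
\]
Since $g'(\Theta)=0$ near the origin, $W_j=a_j\rho^{|j|}$ for small $\rho$. For $|j|\le1$ we have $a_j=0$, and so $W_j\equiv0$. For $|j|\ge2$, the formula for $W$ gives $W_j=b_j\rho^{-|j|}$ for $\rho\ge1$. The positive function $\Theta'$ solves the equation with $j=1$. Hence $f=W_j/\Theta'$ satisfies
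\[
(\rho\,\Theta'^2f')'=(j^2-1)\rho^{-1}\Theta'^2f
\]
and tends to zero as $\rho\to0$ and as $\rho\to\infty$. By the maximum principle, $f\equiv0$. Thus $W=0$.

By the implicit function theorem, for small $h$ equation \eqref{coreeq} has a unique solution $\Phi$ near $\Theta$. It is continuous in $h$, and $\|\Phi-\Theta\|_{C^1}\le C\|h\|_{C^1}$. Let $\sigma=g(\Phi)$. Since $\Phi>0$ for $\frac32\le|z|\le2$, (1) holds. The reflection property follows from uniqueness.

By \eqref{coreeq}, $\Phi=N*\sigma+h+\kappa+\ell y$ for some constants $\kappa$ and $\ell$. Now $\int\sigma\,\pa_y\Phi=0$, because the integrand is the $y$-derivative of the compactly supported function $\int_0^\Phi g$. Also $\int\sigma\,\pa_y(N*\sigma)=0$, because $\pa_yN$ is odd. Hence $\ell\int\sigma=-\int\sigma\,\pa_yh$, which proves (2).
\end{proof}

\medskip
\noindent{\bf Construction of the dipole}

\begin{proof}[Proof of Theorem \ref{exist} $(1)$]
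We use two parameters $r,\mu\in(0,\frac14)$. First $r$ and then $\mu$ will be fixed, independently of $\lambda$. The cores are centered at $z_\pm=(0,\pm\mu)$ and have radius of order $r\mu$.

{\bf Step 1.} {\it The fixed point problem.} In this step, constants are also independent of $r$ and $\mu$. Consider the closed convex set
\[
\mathcal K=\big\{(h_+,h_-,\Gamma_+,\Gamma_-)\in\mathcal X^2\times[1,3]^2:\ h_\pm(0)=0,\ \|\nabla h_\pm\|_{L^\infty}\le r\big\}.
\]
For small $r$ and an element of $\mathcal K$, let $\sigma_\pm=\sigma[h_\pm]$ and
\[
\zeta(z)=\sum_\pm\pm\frac{\mu\Gamma_\pm}{(r\mu)^2}\,\sigma_\pm\Big(\frac{z-z_\pm}{r\mu}\Big).
\]
Then $\int\sigma_\pm=2\pi+O(r)$, $\zeta$ is supported in $B_{1/2}$, and
\begin{equation}\label{pot}
(N*\zeta)(z)=\sum_\pm\pm\mu\Gamma_\pm\Big((N*\sigma_\pm)\Big(\frac{z-z_\pm}{r\mu}\Big)+\frac{\log(r\mu)}{2\pi}\int\sigma_\pm\Big).
\end{equation}
So the quantity $m$ in Lemma \ref{outer} is at most $C\mu|\log(r\mu)|$. Given $r$, we take $\mu$ so small that $m\le m_0$ and $m+\mu^2\le r$. Let $\psi$ be the solution given by Lemma \ref{outer}. Since $|V-1|\le Cy^2$, \eqref{outerest} yields
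\begin{equation}\label{uniform}
|\nabla(\psi-N*\zeta)-e_2|\le Cr\quad\text{on }B_{2\mu}.
\end{equation}

Define $\tilde h_\pm\in\mathcal X$ by $\tilde h_\pm(0)=0$ and
\begin{equation}\label{htilde}
\pm\frac{\psi(z_\pm+r\mu Z)}{\mu\Gamma_\pm}=(N*\sigma_\pm)(Z)+\tilde h_\pm(Z)+\text{const},\qquad Z\in\overline B_2 .
\end{equation}
Let $E_\pm=\pm r^{-1}\Gamma_\pm\nabla\tilde h_\pm$. By \eqref{pot},
\[
E_\pm(Z)=\nabla(\psi-N*\zeta)(z_\pm+r\mu Z)\mp\frac{\Gamma_\mp}r\nabla(N*\sigma_\mp)\Big(Z\pm\frac2re_2\Big).
\]
For $|Z|\le2$ we have $\nabla(N*\sigma_\mp)(Z\pm\frac2re_2)=\pm\frac r2e_2+O(r^2)$. With \eqref{uniform}, this gives
\begin{equation}\label{E}
E_\pm=\Big(1-\frac{\Gamma_\mp}2\Big)e_2+O(r)\quad\text{on }\overline B_2 .
\end{equation}
Finally, define
\[
\tilde\Gamma_\mp=\Gamma_\mp+2\,\frac{\int\sigma_\pm\,E_\pm\cdot e_2}{\int\sigma_\pm}.
\]
By \eqref{E}, $\|\nabla\tilde h_\pm\|_{L^\infty}\le r(\frac12+Cr)$ and $\tilde\Gamma_\pm=2+O(r)$. We now fix $r$ so small that $(h_\pm,\Gamma_\pm)\mapsto(\tilde h_\pm,\tilde\Gamma_\pm)$ maps $\mathcal K$ into itself. This map is continuous by Lemmas \ref{outer} and \ref{core}. Its image is precompact, because the $\tilde h_\pm$ are bounded in $C^{1,\frac12}(\overline B_2)$. By Schauder's theorem, it has a fixed point.

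At the fixed point, $\int\sigma_\pm\,\pa_yh_\pm=0$. By Lemma \ref{core} (2) and \eqref{htilde}, there are constants $\kappa_\pm$ such that
\begin{equation}\label{zeta}
\zeta=\pm\frac{\mu\Gamma_\pm}{(r\mu)^2}\,g\Big(\pm\frac\psi{\mu\Gamma_\pm}+\kappa_\pm\Big)\quad\text{on }B(z_\pm,2r\mu),
\end{equation}
while $\zeta=0$ outside the two discs $\overline B(z_\pm,\frac32r\mu)$.

{\bf Step 2.} {\it Regularity and decay.} From now on, constants may depend on $r$ and $\mu$. We have $|\zeta|\le C$ and $|\xi|\le C\langle z\rangle^{-3}$. The functions $V'/V$, $V^{-1}$ and $R$ have uniformly bounded derivatives of all orders, and $R(y,0)=0$. By \eqref{zeta}, a bound for $\xi$ in $C^{k,\frac12}(\overline B_1)$ gives a bound for $\zeta$ in $C^{k,\frac12}$. We apply to \eqref{xi} the local $W^{2,4}$ estimate, and then the Schauder estimates repeatedly, on unit discs and on unit half-discs at the walls. This gives $\xi,\zeta\in C^\infty(D_\lambda)$ and $|\nabla^k\xi|+|\nabla^k\zeta|\le C_k\langle z\rangle^{-3}$. Since $\Delta\psi-V'=Q(y,\xi)+\zeta$ and $Q(y,0)=0$, we obtain
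\begin{equation}\label{decay}
|\nabla^k(\Delta\psi-V')|\le C_k\langle z\rangle^{-3},\qquad k\ge0 .
\end{equation}

{\bf Step 3.} {\it The traveling wave in the channel.} By \eqref{semilinear} and \eqref{zeta}, $\Delta\psi$ is a function of $\psi$ near every point. So $(\pa_y\psi,-\pa_x\psi)$ is a steady Euler flow tangent to the walls. Its pressure is periodic, since the circulation of the acceleration along a wall is $\int\pa_y\psi\,\pa_{xy}\psi\,dx=0$. The flow is not a shear flow, because $\zeta=\Delta\psi-F(\psi)$ is nonzero and supported in $B_{1/2}$.

Let $\psi_\lambda(z)=\lambda^3\psi(z/\lambda)$ and $c=-\lambda^2$. Then $(u,v)=(c+\pa_y\psi_\lambda,-\pa_x\psi_\lambda)$ defines a smooth non-shear traveling wave on $D$ with speed $c$, and
\[
(\omega_\lambda+U')(z)=-\lambda\,(\Delta\psi-V')(z/\lambda).
\]
So \eqref{pointwise} follows from \eqref{decay}. As $\langle z\rangle^{-3}\in L^p(\R^2)$ for all $p\ge1$, we get $\|\omega_\lambda+U'\|_{W^{k,p}}\le C_{k,p}\lambda^{1+\frac2p-k}$ for integers $k\ge0$. The bound for general $s$ follows by interpolation.

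{\bf Step 4.} {\it The torus.} Here $U$ is even and $I=[-\pi,\pi]$. By the symmetries in Lemmas \ref{outer} and \ref{core}, the map in Step 1 preserves the closed convex subset of $\mathcal K$ on which $\Gamma_+=\Gamma_-$ and $h_-(x,y)=h_+(x,-y)$. We take the fixed point in this subset. Then $\xi$ is odd in $y$ and vanishes at $y=\pm\pi/\lambda$, so its $\frac{2\pi}\lambda$-periodic extension in $y$ is $C^1$ and piecewise smooth. Since $V$ and $R$ have the same period in $y$, the extension solves the equation in \eqref{xi} on the torus, and is therefore smooth. The velocity in Step 3 is then smooth and doubly periodic. The pressure is doubly periodic as well, because the acceleration is a divergence and so has mean zero. This completes the proof.
\end{proof}

\end{document}
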